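\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CLL}{\mathcal{L}_1^{+,s}}
\newcommand{\CCC}{\mathcal{C}^{+,s}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
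\newtheorem{remark}{Remark}

\title[A short proof of the LDP for the covariance process]{A short proof of the LDP for the covariance process in fully connected neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the large deviation principles (LDPs) of Andreis, Bassetti and Hirsch for the covariance process of a wide Gaussian neural network, both in the trace norm and in the uniform norm, with their rate function. The only probabilistic limit theorem we use is Cram\'er's theorem for i.i.d.\ sums. The rest follows from a chi-square bound and from the fact that the activation acts on $L^2$ as a map which is uniformly continuous on balls. The same proof removes the Lipschitz assumption from the uniform LDP and covers the ReLU. We also show that our condition on the activation is necessary for the uniform LDP.
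\end{abstract}

\maketitle

\section{Introduction}

When the hidden layers of a random neural network become wide and the depth stays fixed, the output approaches a Gaussian process \cite{Neal,Hanin}. For Gaussian weights the mechanism is transparent. Each layer is conditionally Gaussian given the previous one, and its conditional covariance is an average over the neurons of that previous layer. These averages form the \emph{covariance process}, and they concentrate as the width grows.

Large deviations of the covariance process were first studied for finitely many inputs \cite{MPT,Vogel}. Andreis, Bassetti and Hirsch \cite{ABH} then treated a compact set of inputs. They proved an LDP in the trace norm for continuous activations of sublinear power growth, and an LDP in the uniform norm when the activation is also Lipschitz. Their proof combines an LDP for triangular arrays in Banach spaces, a theorem on conditional LDPs, and two separate exponential tightness arguments.

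Our aim is to prove both theorems with less. The starting observation is that $u\mapsto\s(u)$ is uniformly continuous on the balls of $L^2$, with a modulus that does not depend on the underlying probability space. This does not require $\s$ to be Lipschitz. We use it twice. First, when the weight matrices have bounded normalized norms, the network is a composition of maps whose moduli of continuity do not depend on the width. This gives exponential tightness in both topologies at once. Second, a small change in the covariance entering a layer causes only a small change in the covariance leaving it, outside an event of arbitrarily fast exponential decay. Near a prescribed trajectory we can therefore freeze the incoming covariances, and each layer becomes a sum of i.i.d.\ terms with a fixed law.

The contributions of the paper are these.
\begin{enumerate}
\item We give a short proof of the LDP in the space of trace-class operators (\textbf{Theorem~\ref{thm:L1}}) and in the space of continuous kernels (\textbf{Theorem~\ref{thm:C0}}). No result of \cite{ABH} is used.
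\item Both theorems are proved under a single condition on $\s$, which follows from \emph{either one} of the two conditions imposed in \cite{ABH} (\textbf{Lemma~\ref{lem:examples}}).
\item In \textbf{Proposition~\ref{prop:sharp}}, which is not needed for the main proofs, we show that this condition is necessary for the uniform LDP.
\end{enumerate}

Section~\ref{sec:NN} describes the model. Section~\ref{sec:ldp} states the results and compares the proof with earlier ones. Section~\ref{sec:ingredients} presents the ingredients, Section~\ref{sec:main} deduces the two LDPs from them, and Section~\ref{sec:rest} completes the proofs. The appendix states the classical facts on which we rely.

\section{The network and its covariance process}\label{sec:NN}

\subsection{The model and the hypotheses}
On $\RE^n$ we use the normalized scalar product $\langle u,v\rangle_n=\frac1n\sum_{i=1}^nu_iv_i$ and its norm $|\cdot|_n$. Fix a compact set of inputs $\UU\subset\RE^{N_0}$ and an activation $\s:\RE\to\RE$, which acts on vectors componentwise. The network with $L$ hidden layers is defined by $g^{(0)}(\bx)=\bx$ and
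\begin{equation}\label{eq:network}
h^{(\ell)}(\bx)=\frac{1}{\sqrt{N_{\ell-1}}}W^{(\ell-1)}g^{(\ell-1)}(\bx),\qquad g^{(\ell)}(\bx)=\s\big(h^{(\ell)}(\bx)\big),\qquad \ell=1,\dots,L+1,
\end{equation}
where $W^{(\ell-1)}$ is an $N_\ell\times N_{\ell-1}$ matrix. The output is $h^{(L+1)}$. We work under three hypotheses.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} \textbf{Gaussian weights}: the entries $W^{(\ell)}_{ij}\sim\CN(0,\la_\ell^{-1})$ are independent, and $\la_\ell\in(0,\infty)$.
\item\label{H2} \textbf{Approximate Lipschitz condition}: for every $\eps>0$ there is $L_\eps\in(0,\infty)$ such that
\[
|\s(s)-\s(t)|\le\eps(1+|s|)+L_\eps|s-t|\qquad\text{for all }s,t\in\RE.
\]
\item\label{H3} \textbf{Proportional widths}: $N_0$ and $N_{L+1}$ are fixed, and for $\ell=1,\dots,L$ the width $N_\ell=N_\ell(N)$ satisfies $N_\ell/N\to m_\ell\in(0,\infty)$ as $N\to\infty$.
\end{enumerate}

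Note that \ref{H2} implies that $\s$ is continuous. Hypotheses \ref{H1} and \ref{H3} are those of \cite{ABH}. In place of \ref{H2}, that paper assumes that
\begin{equation}\label{eq:growth}
\s\text{ is continuous and }\ \s(t)^2\le A(1+|t|^r)\ \text{ for some }A<\infty\text{ and }0<r<2,
\end{equation}
and, for the uniform LDP, also that $\s$ is Lipschitz.

\begin{lemma}\label{lem:examples}
If $\s$ is Lipschitz, or if $\s$ satisfies \eqref{eq:growth}, then \ref{H2} holds.
\end{lemma}

\begin{proof}
The first case is clear. In the second, $\s(t)/(1+|t|)$ is continuous and vanishes at infinity, so it is uniformly within $\eps$ of a compactly supported piecewise linear function $\psi$. The function $\tau(t)=(1+|t|)\psi(t)$ is Lipschitz, and
\[
|\s(s)-\s(t)|\le\eps(2+|s|+|t|)+|\tau(s)-\tau(t)|\le2\eps(1+|s|)+(\eps+\Lip\tau)|s-t|.\qedhere
\]
\end{proof}

\subsection{The covariance kernels}
Let $\CCC$ be the closed cone of symmetric positive semidefinite kernels in $C^0(\UU^2,\RE)$, with the uniform norm. The covariance process consists of the random elements of $\CCC$ given by
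\begin{equation}\label{eq:kernel}
\CK_N^{\ell+1}(\bx,\by)=\la_\ell^{-1}\big\langle g^{(\ell)}(\bx),g^{(\ell)}(\by)\big\rangle_{N_\ell},\qquad\ell=0,\dots,L.
\end{equation}
The first kernel $\CK^1=\CK^1_N$ is deterministic and independent of $N$.

\section{LDPs for the covariance process}\label{sec:ldp}

\subsection{Covariance operators}
Let $\mu$ be a finite Borel measure on $\UU$ and put $H=L^2(\UU,\mu)$. The setting of \cite{ABH} is the case of Lebesgue measure. We write $\CL_\infty$ for the bounded operators on $H$, $(\CL_1,\|\cdot\|_1)$ for the trace-class operators, and $\CLL$ for the non-negative symmetric elements of $\CL_1$. The centered Gaussian law on $H$ with covariance $K\in\CLL$ is $\CN_H(0,K)$. A kernel defines an operator through
\[
[\phi(\CK)f](\bx)=\int_\UU\CK(\bx,\by)f(\by)\,\mu(d\by),
\]
and $\phi:\CCC\to\CLL$ is continuous, see \ref{K2} in the appendix. Set $\bK_N^\ell=\phi(\CK_N^\ell)$.

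For $f\in H$ let $f\otimes f$ be the operator $(f,\cdot)_Hf$, and put $C_f=\s(f)\otimes\s(f)$. The map $f\mapsto C_f$ is continuous from $H$ to $\CLL$ by Lemma~\ref{lem:sigma}(b) below, with $n=1$. For $\la>0$ and $K\in\CLL$ define
\[
S_{\la,n}(K)=\frac1{\la n}\sum_{i=1}^nC_{Z_i},\qquad Z_i\stackrel{iid}{\sim}\CN_H(0,K).
\]
Let $\CF^\ell$ be generated by $W^{(0)},\dots,W^{(\ell-1)}$, with $\CF^0$ trivial, so that $\bK^\ell_N$ is $\CF^{\ell-1}$-measurable. Given $\CF^{\ell-1}$, the functions $h^{(\ell)}_i$ are independent Gaussian linear combinations of the fixed functions $g^{(\ell-1)}_j$. By \eqref{eq:network} and \eqref{eq:kernel}, their common law is $\CN_H(0,\bK^\ell_N)$. Thus, for $\ell=1,\dots,L$,
\begin{equation}\label{eq:markov}
\text{given $\CF^{\ell-1}$, the operator $\bK_N^{\ell+1}$ has the law of $S_{\la_\ell,N_\ell}(K)$ with $K=\bK_N^\ell$.}
\end{equation}

\subsection{Large deviations in $\CLL$ and in $\CCC$}
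For $K\in\CLL$ and $K'\in\CL_1$ let
\[
I_\la(K'|K)=\sup_{D\in\CL_\infty}\Big\{\tr(DK')-\log\int_He^{\la^{-1}\tr(DC_h)}\,\CN_H(dh|0,K)\Big\}\in[0,\infty].
\]
Operators $D$ for which the integral diverges do not contribute to the supremum.

\begin{theorem}[LDP in $\CLL$]\label{thm:L1}
Assume \ref{H1}--\ref{H3}. The laws of $(\bK_N^2,\dots,\bK_N^{L+1})$ satisfy the LDP on $(\CLL)^L$ with speed $N$ and good rate function
\[
I(K_2,\dots,K_{L+1})=\sum_{\ell=1}^Lm_\ell\,I_{\la_\ell}(K_{\ell+1}|K_\ell),\qquad K_1:=\phi(\CK^1).
\]
\end{theorem}

\begin{theorem}[LDP in $\CCC$]\label{thm:C0}
Assume \ref{H1}--\ref{H3} and $\supp\mu=\UU$. The laws of $(\CK_N^2,\dots,\CK_N^{L+1})$ satisfy the LDP on $(\CCC)^L$ with speed $N$ and good rate function
\[
\mathcal I(\CK_2,\dots,\CK_{L+1})=I\big(\phi(\CK_2),\dots,\phi(\CK_{L+1})\big).
\]
\end{theorem}

By Lemma~\ref{lem:examples}, these contain Theorems 3.2 and 3.3 of \cite{ABH}, subject to the following clarification.

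\begin{remark}
The condition $\supp\mu=\UU$ is tacit in \cite[Theorem 3.3]{ABH}, whose proof uses that $\phi$ is injective. The conclusion is false whenever the condition fails. Indeed, take a continuous $u\ne0$ vanishing on $\supp\mu$. Adding $t\,u(\bx)u(\by)$ with $t>0$ to a kernel does not change its image under $\phi$, so every non-empty level set of $\mathcal I$ is unbounded. The condition excludes no input set, because every compact set carries a finite measure of full support.
\end{remark}

The authors of \cite{ABH} ask whether their Lipschitz assumption is optimal, and they expect the trace-norm LDP to persist when $r=2$ in \eqref{eq:growth}. Theorem~\ref{thm:L1} confirms this expectation for Lipschitz activations such as the ReLU. The next result identifies the optimal assumption and shows that $r=2$ alone is not enough.

\begin{proposition}\label{prop:sharp}
Assume \ref{H1} and \ref{H3}. Let $N_0=1$, let $\UU=[-1,1]$ carry Lebesgue measure, and let $\s$ be continuous.
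\begin{enumerate}[label=(\alph*)]
\item If $\CK_N^2$ satisfies an LDP in $\CCC$ with speed $N$ and a good rate function, then \ref{H2} holds.
\item If $\s(t)=t\sin t$, then $\bK_N^2$ satisfies no LDP in $\CLL$ with speed $N$ and a good rate function.
\end{enumerate}
\end{proposition}

\subsection{Related work and comparison}
The proof in \cite{ABH} treats one layer by Bolthausen's LDP for triangular arrays \cite{Bolthausen}. It joins the layers by Chaganty's theorem \cite{Chaganty}, after checking that $I_\la$ is jointly lower semicontinuous. Exponential tightness in $\CLL$ comes from a uniform Fernique theorem and de Acosta's compactness theorem \cite{deAcosta}. A second tightness argument, for Lipschitz $\s$, handles $\CCC$. We need none of these four theorems, we do not check joint semicontinuity, and we prove tightness once. We keep from \cite{ABH} the Markov chain in $\CLL$, the use of the operator norms of the weight matrices, and the final appeal to inverse contraction.

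Macci, Pacchiarotti, Papagiannouli, Torrisi and Trevisan \cite{MPPTT} prove a functional LDP for the rescaled output for all Lipschitz activations. They also allow widths of different orders, which we do not consider. For finitely many inputs they use Cram\'er's theorem, exponential equivalence, epi-convergence and Chaganty's theorem. They then pass to a compact input set by a variant of Schied's tightness criterion and the Dawson--G\"artner theorem, which expresses the rate function as a supremum over finite sets of inputs. Bassetti, De Palma and Ladelli \cite{BDL} follow a related route for convolutional networks with finitely many inputs. Our hypothesis \ref{H2} is a variant of their asymptotic Lipschitz condition, in which the Lipschitz constant may depend on $\eps$.

Two further ideas below are borrowed. Driving Gaussian vectors with different covariances by the same noise, through matrix square roots, is the device used in finite dimension in \cite{MPT,Vogel,MPPTT,BDL}. Multiplying locally uniform estimates is the standard mechanism behind LDPs for mixtures \cite{DinwoodieZabell,Chaganty,Biggins}. What we add is that the dimension-free Lemma~\ref{lem:sigma} controls both the coupling, directly in the trace norm, and the tightness. As a result, only estimates on small balls are needed, and Cram\'er's theorem supplies these with no moment condition.

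\section{Ingredients for the proofs}\label{sec:ingredients}

From here to the end of Section~\ref{ss:tightproof} we assume \ref{H1}--\ref{H3}. We prove two elementary lemmas and state the two propositions that follow from them.

\subsection{Two elementary estimates}
For $R>0$ and $t\ge0$ put
\[
\omega_R(t)=\inf_{\eps>0}\,(2R\eps+L_\eps t),\qquad c_R=|\s(0)|R+\omega_R(R).
\]
The function $\omega_R$ is non-decreasing, and $\omega_R(t)\to0$ as $t\to0$.

\begin{lemma}\label{lem:sigma}
\begin{enumerate}[label=(\alph*)]
\item In the $L^2$ space of any finite measure, if $\|1\|,\|u\|,\|v\|\le R$, then
\[
\|\s(u)-\s(v)\|\le\omega_R(\|u-v\|),\qquad\|\s(u)\|\le c_R.
\]
\item Give $H^n$ the norm $\|u\|^2=\frac1n\sum_i\|u_i\|_H^2$. If $\mu(\UU)^{1/2},\|u\|,\|v\|\le R$, then
\[
\Big\|\frac1n\sum_{i=1}^nC_{u_i}-\frac1n\sum_{i=1}^nC_{v_i}\Big\|_1\le2c_R\,\omega_R(\|u-v\|).
\]
\end{enumerate}
\end{lemma}

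\begin{proof}
(a) Taking norms in \ref{H2} gives the first bound, and the choice $v=0$ gives the second.

(b) We have $\|f\otimes f-g\otimes g\|_1\le(\|f\|_H+\|g\|_H)\|f-g\|_H$. By the Cauchy--Schwarz inequality, the left side is therefore at most $(\|\s(u)\|+\|\s(v)\|)\,\|\s(u)-\s(v)\|$. Now apply (a), since $H^n$ is the $L^2$ space of the product of $\mu$ with the uniform probability on $\{1,\dots,n\}$.
\end{proof}

\begin{lemma}\label{lem:chi}
Let $Y_1,\dots,Y_n$ be i.i.d.\ centered Gaussian elements of a separable Hilbert space, with $\E\|Y_1\|^2\le s$ for some $s>0$. For every $M>0$,
\[
\PP\Big(\frac1n\sum_{i=1}^n\|Y_i\|^2>(4M+2)s\Big)\le e^{-Mn}.
\]
\end{lemma}

\begin{proof}
In law $\|Y_1\|^2=\sum_j\kappa_j\xi_j^2$, with independent standard normal $\xi_j$, $\kappa_j\ge0$ and $\sum_j\kappa_j\le s$. By Jensen's inequality,
\[
\E e^{\|Y_1\|^2/(4s)}\le\prod_j\big(\E e^{\xi_j^2/4}\big)^{\kappa_j/s}\le\sqrt2\le e^{1/2}.
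\]
Apply Markov's inequality to the product of $n$ independent copies.
\end{proof}

\subsection{A local estimate for one layer}
For $J\in[0,\infty]$ and $\eps>0$ let $J^\eps=\min\{J-\eps,1/\eps\}$. Thus $J^\eps<J$, and $J^\eps\to J$ as $\eps\to0$. We set $e^{-\infty}=0$.

\begin{proposition}\label{prop:layer}
Let $\la,\eps>0$, let $K,K'\in\CLL$, and put $J=I_\la(K'|K)$. For every sufficiently small $\rho>0$ there are $\delta>0$ and $n_0$ such that
\[
e^{-n(J+\eps)}\le\PP\big(\|S_{\la,n}(\widetilde K)-K'\|_1<\rho\big)\le e^{-nJ^\eps}
\]
for all $n\ge n_0$ and all $\widetilde K\in\CLL$ with $\|\widetilde K-K\|_1<\delta$.
\end{proposition}

\subsection{Exponential tightness}

\begin{proposition}\label{prop:tight}
The laws of $(\CK_N^2,\dots,\CK_N^{L+1})$ are exponentially tight in $(\CCC)^L$ at speed $N$.
\end{proposition}

The two propositions are proved in Sections~\ref{ss:layerproof} and \ref{ss:tightproof}.

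\section{Proofs of the main results}\label{sec:main}

\subsection{LDP in $(\CLL)^L$: proof of Theorem~\ref{thm:L1}}
Write $\mathbf K_N=(\bK_N^2,\dots,\bK_N^{L+1})$. Fix $\mathbf K=(K_2,\dots,K_{L+1})\in(\CLL)^L$ and $\eps>0$, and put $J_\ell=I_{\la_\ell}(K_{\ell+1}|K_\ell)$.

We choose radii $\rho_{L+1},\dots,\rho_2\in(0,\eps)$, going from the last layer to the first. The radius $\rho_{\ell+1}$ is taken small enough for Proposition~\ref{prop:layer} to apply to $(\la_\ell,K_\ell,K_{\ell+1})$. The proposition returns some $\delta_\ell$, and if $\ell\ge2$ we require $\rho_\ell\le\delta_\ell$. Let $V_\eps$ be the product of the open balls in $\CLL$ with centers $K_\ell$ and radii $\rho_\ell$.

By \eqref{eq:markov}, for all large $N$,
\[
e^{-N_\ell(J_\ell+\eps)}\le\PP\big(\|\bK_N^{\ell+1}-K_{\ell+1}\|_1<\rho_{\ell+1}\,\big|\,\CF^{\ell-1}\big)\le e^{-N_\ell J_\ell^\eps}.
\]
For $\ell\ge2$ this holds on the event $\{\|\bK_N^\ell-K_\ell\|_1<\rho_\ell\}$, and for $\ell=1$ it holds because $\bK^1_N=K_1$. Conditioning successively on $\CF^{L-1},\dots,\CF^0$ gives
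\[
-\sum_{\ell=1}^L\frac{N_\ell}N(J_\ell+\eps)\le\frac1N\log\PP(\mathbf K_N\in V_\eps)\le-\sum_{\ell=1}^L\frac{N_\ell}NJ_\ell^\eps .
\]
Both bounds tend to $-I(\mathbf K)$ when $N\to\infty$ and then $\eps\to0$. The sets $V_\eps$ form a base of neighborhoods of $\mathbf K$, so the local condition in \ref{L2} holds. Since $\phi$ is continuous, it maps compact sets to compact sets, and $\mathbf K_N$ is exponentially tight by Proposition~\ref{prop:tight}. Now \ref{L2} gives the theorem. \qed

\subsection{LDP in $(\CCC)^L$: proof of Theorem~\ref{thm:C0}}
Two kernels with the same operator agree $\mu\otimes\mu$-almost everywhere. As they are continuous and $\supp\mu=\UU$, they agree everywhere. Hence $\phi\times\dots\times\phi$ is a continuous injection, and the claim follows from Theorem~\ref{thm:L1}, Proposition~\ref{prop:tight} and \ref{L3}. \qed

\section{Remaining proofs}\label{sec:rest}

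\subsection{Freezing the covariance: proof of Proposition~\ref{prop:layer}}\label{ss:layerproof}
Abbreviate $p_n(\widetilde K,\rho)=\PP(\|S_{\la,n}(\widetilde K)-K'\|_1<\rho)$.

\emph{Step 1: fixed covariance.} Pick a real number $a$ with $J^\eps<a<J$. The function $I_\la(\cdot|K)$ is a supremum of continuous affine functions. So, for all small $\rho$, it exceeds $a$ on the ball in $\CL_1$ of radius $2\rho$ around $K'$. Fix such a $\rho$. By \ref{K1}, $I_\la(\cdot|K)$ is the Cram\'er transform of $\la^{-1}C_Z$ with $Z\sim\CN_H(0,K)$. Cram\'er's theorem \ref{L1} therefore gives
\begin{equation}\label{eq:cramer}
\lim_n\frac1n\log p_n(K,\rho/2)\ge-J,\qquad\lim_n\frac1n\log p_n(K,2\rho)\le-a.
\end{equation}

\emph{Step 2: nearby covariances.} Fix $M>\max\{a,0\}$, with $M>J$ if $J$ is finite. Let $\|\widetilde K-K\|_1<\delta\le1$. Given an orthonormal basis $(e_j)$ of $H$ and independent standard normal variables $\xi_{ij}$, put
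\[
u_i=\sum_j\xi_{ij}K^{1/2}e_j,\qquad v_i=\sum_j\xi_{ij}\widetilde K^{1/2}e_j,\qquad i=1,\dots,n.
\]
The series converge in mean square. The $u_i$ are i.i.d.\ with law $\CN_H(0,K)$ and the $v_i$ are i.i.d.\ with law $\CN_H(0,\widetilde K)$, and we use them to realize $S_{\la,n}(K)$ and $S_{\la,n}(\widetilde K)$. The differences $u_i-v_i$ are also i.i.d.\ centered Gaussian. Moreover,
\[
\E\|u_i\|_H^2,\ \E\|v_i\|_H^2\le\tr K+1,\qquad\E\|u_i-v_i\|_H^2=\tr\big[(K^{1/2}-\widetilde K^{1/2})^2\big]\le\delta,
\]
where the last inequality is \ref{K3}. Set $R^2=\mu(\UU)+(4M+2)(\tr K+1)$. By Lemma~\ref{lem:chi}, outside an event of probability at most $3e^{-Mn}$ we have $\|u\|,\|v\|\le R$ and $\|u-v\|^2\le(4M+2)\delta$ in $H^n$. Lemma~\ref{lem:sigma}(b) then yields
\[
\|S_{\la,n}(\widetilde K)-S_{\la,n}(K)\|_1\le2\la^{-1}c_R\,\omega_R\big(\sqrt{(4M+2)\delta}\big).
\]
The right side depends on neither $n$ nor $\widetilde K$, and we choose $\delta$ to make it at most $\rho/2$. It follows that
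\[
p_n(K,\rho/2)-3e^{-Mn}\le p_n(\widetilde K,\rho)\le p_n(K,2\rho)+3e^{-Mn}.
\]
The outer terms do not involve $\widetilde K$. By \eqref{eq:cramer} and the choice of $M$, the right one is at most $e^{-nJ^\eps}$ for large $n$. If $J<\infty$, the left one is at least $e^{-n(J+\eps)}$ for large $n$. If $J=\infty$, the lower bound is trivial. \qed

\subsection{Exponential tightness: proof of Proposition~\ref{prop:tight}}\label{ss:tightproof}

\emph{Step 1: the weights.} We use the standard net argument \cite[Section 4.4]{Vershynin}. The Euclidean unit sphere of $\RE^k$ has a $\frac12$-net of at most $5^k$ points, and $\|W\|_\op$ is at most twice the largest Euclidean norm of $Wv$ over this net. For a unit vector $v$, the entries of $W^{(\ell-1)}v$ are i.i.d.\ with law $\CN(0,\la_{\ell-1}^{-1})$. Given $M>0$, put $T^2=4(4M+2)\max_\ell\la_\ell^{-1}$ and
\[
E_N=\big\{\|W^{(\ell-1)}\|_\op\le T\sqrt{N_\ell}\ \text{ for }\ell=1,\dots,L\big\}.
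\]
Lemma~\ref{lem:chi} and a union bound give $\PP(E_N^c)\le\sum_{\ell=1}^L5^{N_{\ell-1}}e^{-MN_\ell}$. By \ref{H3}, $\limsup_N\frac1N\log\PP(E_N^c)$ tends to $-\infty$ as $M\to\infty$. It remains to show that on $E_N$ the kernels lie in a compact set independent of $N$.

\emph{Step 2: the kernels.} Consider a family of maps $g:\UU\to(\RE^n,|\cdot|_n)$, where $n$ may vary within the family. Call it \emph{regular} if its members have a common bound and a common modulus of continuity. Composition with $\s$ preserves regularity, by Lemma~\ref{lem:sigma}(a) for the uniform probability on $\{1,\dots,n\}$. Composition with linear maps of norm at most $T$ also preserves it. On $E_N$, the map $N_{\ell-1}^{-1/2}W^{(\ell-1)}$ has norm at most $T$ from $|\cdot|_{N_{\ell-1}}$ to $|\cdot|_{N_\ell}$.

The single map $g^{(0)}$ forms a regular family. So, by \eqref{eq:network}, for each $\ell\le L$ the maps $g^{(\ell)}$ obtained from all $N$ and all outcomes in $E_N$ form a regular family. By \eqref{eq:kernel} and the Cauchy--Schwarz inequality, the corresponding kernels $\CK_N^{\ell+1}$ are uniformly bounded and equicontinuous. Their closure in $\CCC$ is compact by the Arzel\`a--Ascoli theorem. \qed

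\medskip
The proofs of Theorems~\ref{thm:L1} and \ref{thm:C0} are now complete.

\subsection{Sharpness: proof of Proposition~\ref{prop:sharp}}
In either case, suppose that the LDP holds. A sequence of laws on a Polish space satisfying an LDP with a good rate function is exponentially tight \cite[Exercise 4.1.10]{DZ}. On the other hand, $\PP(W_{11}^{(0)}\ge\sqrt N)=e^{-\la_0N/2+o(N)}$. Hence there are a compact set $\CA$ and an integer $N_*\ge1$ with the following property. For every $N\ge N_*$, some outcome has $w_N:=W_{11}^{(0)}\ge\sqrt N$ and has $\CK^2_N$ (in case (b), $\bK_N^2$) in $\CA$. Fix such outcomes, and fix $c$ with $\la_1N_1\le cN$ for all $N$.

(a) Keeping only the first neuron in a sum of squares gives
\[
\big(\s(w_Nx)-\s(w_Ny)\big)^2\le cN\big(\CK_N^2(x,x)-2\CK_N^2(x,y)+\CK_N^2(y,y)\big).
\]
Since $\CA$ is equicontinuous, for every $\eps>0$ there is $\delta>0$ such that $|\s(s)-\s(t)|\le\eps\sqrt N$ whenever $N\ge N_*$, $|s|,|t|\le\sqrt N$ and $|s-t|\le\delta\sqrt N$. For arbitrary $s,t$, take $N=k^2$ with $k=N_*+\lceil|s|+|s-t|\rceil$. Cut the segment from $s$ to $t$ into at most $1+|s-t|/(\delta k)$ pieces of length at most $\delta k$. Then
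\[
|\s(s)-\s(t)|\le\eps k+\frac\eps\delta|s-t|\le\eps(N_*+1)(1+|s|)+\Big(\eps+\frac\eps\delta\Big)|s-t|.
\]
As $N_*$ does not depend on $\eps$, this proves \ref{H2}.

(b) Let $f_N(x)=x\sin(w_Nx)$. By the Riemann--Lebesgue lemma, $f_N\to0$ weakly in $H$ and $\|f_N\|_H^2\to1/3$. Since $\CA$ is a compact set of compact operators, $\sup_{K\in\CA}(Kf_N,f_N)_H\to0$. But $\s(w_Nx)=w_Nf_N(x)$, so the first neuron alone gives $(\bK_N^2f_N,f_N)_H\ge c^{-1}\|f_N\|_H^4$, a contradiction. \qed

\appendix
\section{Classical tools}

\subsection{Trace-class operators}
The following facts are standard, see \cite{SimonTrace,SimonOp}. We recall the short arguments for the continuity of $\phi$ and for \ref{K3}.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} \emph{$\CL_1$ is a separable Banach space. Its dual is $\CL_\infty$, with pairing $\tr(DK)$.}

\item\label{K2} \emph{For $\CK\in\CCC$ one has $\phi(\CK)\in\CLL$ and $\tr\phi(\CK)=\int_\UU\CK(\bx,\bx)\,\mu(d\bx)$ (Mercer's theorem). The map $\phi$ is continuous.}

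To check continuity, note that uniform convergence of kernels gives $\|K-K_n\|_\op\to0$ and $\tr(K-K_n)\to0$ for the associated operators. Let $\kappa_1\ge\kappa_2\ge\dots$ be the eigenvalues of $K$. Since $K-K_n\le K$, the min-max principle and dominated convergence give
\[
\tr(K-K_n)_+\le\sum_j\min\{\kappa_j,\|K-K_n\|_\op\}\to0.
\]
Hence $\|K-K_n\|_1=2\tr(K-K_n)_+-\tr(K-K_n)\to0$.

\item\label{K3} (Powers--St{\o}rmer \cite[Lemma 4.1]{PS}.) \emph{For $K,\widetilde K\in\CLL$, $\tr[(K^{1/2}-\widetilde K^{1/2})^2]\le\|K-\widetilde K\|_1$.}

Indeed, let $A=K^{1/2}-\widetilde K^{1/2}$ and $B=K^{1/2}+\widetilde K^{1/2}$. Then $B\ge\pm A$ and $K-\widetilde K=\frac12(AB+BA)$. For an orthonormal basis with $Ae_j=\alpha_je_j$ we get $|((K-\widetilde K)e_j,e_j)_H|=|\alpha_j|(Be_j,e_j)_H\ge\alpha_j^2$. Sum over $j$.
\end{enumerate}

\subsection{Large deviations}
Random elements $X_N$ are \emph{exponentially tight} if for every $M$ there is a compact set $\CA$ with $\limsup_N\frac1N\log\PP(X_N\notin\CA)\le-M$. All LDPs below have speed $N$.

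\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} (Cram\'er's theorem, weak form; \cite{BZ}, \cite[Theorem 6.1.3]{DZ}.) \emph{Let $X_1,X_2,\dots$ be i.i.d.\ in a separable Banach space $E$, and let $\Lambda^*(x)=\sup_{\theta\in E^*}\{\theta(x)-\log\E e^{\theta(X_1)}\}$. For every open convex $G\subset E$,}
\[
\lim_n\frac1n\log\PP\Big(\frac1n\sum_{i=1}^nX_i\in G\Big)=-\inf_G\Lambda^*.
\]
No integrability assumption is required.

\item\label{L2} (From local to global; \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.) \emph{Let $X_N$ be exponentially tight in a metric space. Suppose that, for every point $x$,
\[
\inf_{G\ni x}\liminf_N\frac1N\log\PP(X_N\in G)=\inf_{G\ni x}\limsup_N\frac1N\log\PP(X_N\in G)=-I(x),
\]
where $G$ ranges over open sets. Then $I$ is a good rate function, and $X_N$ satisfies the LDP with rate function $I$.}

\item\label{L3} (Inverse contraction; \cite[Theorem 4.2.4]{DZ} and the accompanying remark.) \emph{Let $\Phi$ be a continuous injection between Polish spaces. If $X_N$ is exponentially tight and $\Phi(X_N)$ satisfies the LDP with rate function $I$, then $X_N$ satisfies the LDP with good rate function $I\circ\Phi$.}
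\end{enumerate}

\end{document}
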